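\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Nield-Kuznetsov connection coefficients and\\ Gaussian transforms of Weber functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Dunster's formulas for the coefficients that connect the Nield-Kuznetsov function of the first kind with its complementary function. The coefficients are half-line integrals of Weber functions, and these are found from a first order differential equation and one application of Cauchy's theorem. Asymptotic formulas for parabolic cylinder functions, their tabulated integrals, and hypergeometric transformations are not required. The same calculation expresses the Laplace transforms of $W(a,\pm t)$ as integrals of elementary functions. A direct proof is also given of Dunster's uniform expansion, with rational coefficients, for the Laplace transform of $U(a,t)$.
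\end{abstract}

\noindent\textbf{Key words.} Parabolic cylinder functions, connection formulas, Laplace transforms, asymptotic expansions

\smallskip
\noindent\textbf{AMS subject classifications.} 33C15, 34E05, 34E20, 44A10

\section{Introduction}
\label{sec1}

For real $a$, the Weber function $W(a,x)$ is the solution of
\begin{equation} \label{weber}
\frac{d^{2}w}{dx^{2}}+q(x)w=0, \qquad q(x)=\tfrac14x^{2}-a,
\end{equation}
with the initial values \cite[Eqs. 12.14.1, 12.14.2]{DLMF}
\begin{equation} \label{init}
W(a,0)=2^{-3/4}\left|\frac{\Gamma(\frac14+\frac12ia)}{\Gamma(\frac34+\frac12ia)}\right|^{1/2},
\qquad W'(a,0)=-\frac{1}{2W(a,0)}.
\end{equation}
When the right-hand side of (\ref{weber}) is replaced by $-1$, variation of parameters produces the parametric Nield-Kuznetsov function of the first kind
\begin{equation} \label{N}
N_{W}(a,x)=W(a,x)\int_{0}^{x}W(a,-t)\,dt-W(a,-x)\int_{0}^{x}W(a,t)\,dt,
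\end{equation}
which has its origin in models of flow through porous layers \cite{AAH}, \cite{NK}. As a companion that is better suited to computation, Dunster \cite{D} introduced
\begin{equation} \label{Nhat}
\hat{N}_{W}(a,x)=W(a,x)\int_{x}^{\infty}W(a,-t)\,dt-W(a,-x)\int_{x}^{\infty}W(a,t)\,dt.
\end{equation}
His main theorem on these functions \cite[Thm. 2.7]{D} gives numerically stable expressions for the coefficients in
\begin{equation} \label{conn}
N_{W}(a,x)=c_{0}^{+}(a)W(a,x)+c_{0}^{-}(a)W(a,-x)-\hat{N}_{W}(a,x).
\end{equation}
They involve (\ref{init}) and the quantity
\begin{equation} \label{Y}
Y(a)=\Im\left\{\frac{F(\frac12,1;\frac54-\frac12ia;\frac12)}{1-2ia}\right\},
\qquad
F\left(\tfrac12,1;c;\tfrac12\right)=\sum_{n=0}^{\infty}\frac{(\frac12)_{n}}{2^{n}(c)_{n}}.
\end{equation}
Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below.

The only earlier proof that we know is the one in \cite{D}. It first identifies $\hat{N}_{W}$ with a contour integral solution from \cite{DUAP}, by comparing their behavior at infinity. A tabulated integral of the parabolic cylinder function $U$ \cite[Eq. 2.11.2.1]{PBM} is then used to evaluate $\hat{N}_{W}(a,0)$ and $\hat{N}_{W}'(a,0)$ in turn. Both values are simplified by a connection formula for the hypergeometric function, and the coefficients are recovered from them. The integrals of $W(a,\pm t)$ over $(0,\infty)$ are obtained at the end, as a consequence.

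In section \ref{sec2} we start from these integrals instead. If a factor $e^{-pt^{2}/4}$ is inserted, then (\ref{weber}) turns into a first order equation in $p$. This links the required integral, at $p=0$, to the initial value, at $p=\infty$. One elementary integral is left over, and it is evaluated by Cauchy's theorem on a half-disk. Of $W(a,x)$ we use only the definition (\ref{weber}), (\ref{init}), and of the gamma function only Euler's beta integral and the reflection formula.

The last two sections concern the Laplace transforms studied in \cite{D}, and are not needed for Theorem \ref{main}. In section \ref{sec3} we add a linear term to the Gaussian exponent, and recover the representation \cite[Thm. 4.3]{D} in an elementary form. In section \ref{sec4} we prove the principal expansion for the transform of $U(a,t)$ \cite[Thm. 5.3]{D}, in its whole domain, without the theory of inhomogeneous turning point problems \cite{DASI} on which the original proof depends. We do not treat the expansions in Airy and Scorer functions which \cite{D} takes or deduces from \cite{DUAP}.

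The tools have a long history. Reducing Weber's equation to first order by a Laplace transform in the squared variable is classical; see Costin and Mavrogiannis \cite{CM} for a recent account. The closest calculation to ours that we have seen is that of Boldyrev and Loureiro \cite[Sect. 5]{BL}. They solve a different inhomogeneous equation, from plasma physics, by such a reduction, and they too deform a semicircle onto its diameter. The kernel in section \ref{sec3} is a form of Mehler's \cite{Mehler}. The way the turning point is handled in section \ref{sec4} is borrowed from the theory of overstable solutions \cite{BFSW}, \cite{FS}.

\section{Half-line integrals and connection formulas}
\label{sec2}

Throughout this section $a$ is any real number. We write
\begin{equation} \label{I}
I(a)=\int_{0}^{\pi/2}\frac{e^{a\theta}}{\sqrt{\cos\theta}}\,d\theta,
\end{equation}
and first express the integral of an arbitrary solution through its initial values.

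\begin{lemma} \label{lem1}
For every real solution $w$ of (\ref{weber}), the following improper integral converges, and
\begin{equation} \label{half}
\int_{0}^{\infty}w(t)\,dt=\sqrt{\pi}\,e^{\pi a/2}\,w(0)+I(a)\,w'(0).
\end{equation}
\end{lemma}

\begin{proof}
For large $t$ we have $q>0$ and $(w^{2}+w'^{2}/q)'=-q'w'^{2}/q^{2}\le0$. Hence $w=\mathcal{O}(1)$ and $w'=\mathcal{O}(t)$. The integral therefore converges, because
\[
w=-(w'/q)'-w'q'/q^{2},
\]
where $w'/q\to0$ and $w'q'/q^{2}=\mathcal{O}(t^{-2})$.

For $p>0$ let
\begin{equation} \label{J}
J(p)=\int_{0}^{\infty}e^{-pt^{2}/4}w(t)\,dt
=\int_{0}^{\infty}e^{-s}\left\{\int_{0}^{2\sqrt{s/p}}w(t)\,dt\right\}ds,
\end{equation}
the two forms being equal by Fubini's theorem. The inner integral is bounded, and it is also $\mathcal{O}(\sqrt{s/p})$. By dominated convergence
\begin{equation} \label{limits}
\lim_{p\to0}J(p)=\int_{0}^{\infty}w(t)\,dt,
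\qquad
\lim_{p\to\infty}\sqrt{p}\,J(p)=\sqrt{\pi}\,w(0).
\end{equation}

Now multiply (\ref{weber}) by $e^{-pt^{2}/4}$ and integrate twice by parts. This gives
\[
w'(0)=\int_{0}^{\infty}\left\{\tfrac14(1+p^{2})t^{2}-\tfrac12p-a\right\}e^{-pt^{2}/4}w(t)\,dt
=-(1+p^{2})J'(p)-\left(\tfrac12p+a\right)J(p).
\]
With $p=\tan\theta$ this is
\begin{equation} \label{first}
\frac{d}{d\theta}\left\{\frac{e^{a\theta}J(\tan\theta)}{\sqrt{\cos\theta}}\right\}
=-\frac{e^{a\theta}}{\sqrt{\cos\theta}}\,w'(0).
\end{equation}
Integration over $0<\theta<\frac12\pi$, with the end values supplied by (\ref{limits}), yields (\ref{half}).
\end{proof}

It remains to relate $I(a)$ to $Y(a)$.

\begin{lemma} \label{lem2}
\begin{equation} \label{Ival}
I(a)=2\sqrt{\pi}\,e^{\pi a/2}\left(1+e^{-2\pi a}\right)^{-1/2}\{W(a,0)\}^{2}-2Y(a).
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\frac14-\frac12ia$, and integrate $v^{b-1}(1+v)^{-1/2}$, with principal branches, counterclockwise around the upper half of the unit disk. The singularities at $0$ and $-1$ have orders $\frac34$ and $\frac12$, so indentations there contribute nothing in the limit.

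On the arc put $v=e^{2i\theta}$. Then $1+v=2e^{i\theta}\cos\theta$, and the contribution is $i\sqrt2\,I(a)$. The segment $[-1,0]$ gives a beta integral, and contributes $-K$, where
\begin{equation} \label{K}
K=\sqrt{\pi}\,e^{i\pi b}\,\frac{\Gamma(b)}{\Gamma(b+\frac12)}.
\end{equation}
On $[0,1]$ expand $(1+v)^{-1/2}$ in its uniformly convergent series of powers of $1-v$. The contribution is
\[
\frac{1}{\sqrt2}\sum_{n=0}^{\infty}\frac{(\frac12)_{n}}{2^{n}n!}\int_{0}^{1}v^{b-1}(1-v)^{n}\,dv
=\frac{1}{\sqrt2\,b}\sum_{n=0}^{\infty}\frac{(\frac12)_{n}}{2^{n}(b+1)_{n}},
\]
whose imaginary part is $2^{3/2}Y(a)$ by (\ref{Y}). The three contributions sum to zero, and so
\begin{equation} \label{IK}
I(a)=2^{-1/2}\,\Im K-2Y(a).
\end{equation}

From (\ref{init}) and (\ref{K}) we have $|K|=2^{3/2}\sqrt{\pi}\,e^{\pi a/2}\{W(a,0)\}^{2}$. Since $b+\frac12=1-\bar{b}$, the reflection formula gives
\[
K=\frac{|\Gamma(b)|^{2}}{\sqrt{\pi}}\,e^{i\pi b}\sin(\pi\bar{b})
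=\frac{|\Gamma(b)|^{2}}{2\sqrt{\pi}}\left(1+ie^{\pi a}\right).
\]
Thus $\Im K=(1+e^{-2\pi a})^{-1/2}|K|$, and (\ref{IK}) becomes (\ref{Ival}).
\end{proof}

The connection coefficients can now be read off.

\begin{theorem}[{Dunster \cite[Thm. 2.7]{D}}] \label{main}
The relation (\ref{conn}) holds for all real $a$ and $x$. For $a\ge0$ its coefficients satisfy
\begin{align}
c_{0}^{+}(a)&=W(a,0)\left[\sqrt{\pi}\,e^{\pi a/2}\left\{1+\left(1+e^{-2\pi a}\right)^{-1/2}\right\}
-4Y(a)\{W'(a,0)\}^{2}\right], \label{cp}\\
c_{0}^{-}(a)&=-W(a,0)\left[4Y(a)\{W'(a,0)\}^{2}
+\frac{\sqrt{\pi}\,e^{-3\pi a/2}}{1+e^{-2\pi a}+\left(1+e^{-2\pi a}\right)^{1/2}}\right], \label{cm}\\
c_{0}^{\pm}(-a)&=W(a,0)\left[4Y(a)\{W'(a,0)\}^{2}
\pm\sqrt{\pi}\,e^{-\pi a/2}\left\{1\pm\left(1+e^{2\pi a}\right)^{-1/2}\right\}\right]. \label{cn}
\end{align}
\end{theorem}

\begin{proof}
Adding (\ref{N}) and (\ref{Nhat}) gives (\ref{conn}), where by Lemma \ref{lem1}
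\begin{equation} \label{cI}
c_{0}^{\pm}(a)=\pm\int_{0}^{\infty}W(a,\mp t)\,dt
=\pm\sqrt{\pi}\,e^{\pi a/2}\,W(a,0)-I(a)W'(a,0).
\end{equation}
Insert (\ref{Ival}) and use $W(a,0)W'(a,0)=-\frac12$. With $r=(1+e^{-2\pi a})^{1/2}$ we get, for every real $a$,
\begin{equation} \label{call}
c_{0}^{\pm}(a)=W(a,0)\left[\sqrt{\pi}\,e^{\pi a/2}\left(r^{-1}\pm1\right)-4Y(a)\{W'(a,0)\}^{2}\right].
\end{equation}
The upper sign is (\ref{cp}). The lower sign is (\ref{cm}), because $1-r^{-1}=e^{-2\pi a}/(r^{2}+r)$. Finally, complex conjugation shows that the values (\ref{init}) are even in $a$ and that $Y(a)$ is odd, so (\ref{call}) at $-a$ is (\ref{cn}).
\end{proof}

\begin{remark}
Since $N_{W}(a,0)=N_{W}'(a,0)=0$, it follows from (\ref{conn}) and (\ref{cI}) that
\[
\hat{N}_{W}(a,0)=I(a),\qquad \hat{N}_{W}'(a,0)=-\sqrt{\pi}\,e^{\pi a/2}.
\]
These are the two constants computed in \cite[Lemmas 2.4 and 2.6]{D}.
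\end{remark}

\section{Laplace transforms of $W(a,\pm t)$}
\label{sec3}

For real $a$ and $\Re(\lambda)>0$ let
\[
L_{W}^{\pm}(a,\lambda)=\int_{0}^{\infty}e^{-\lambda t}W(a,\pm t)\,dt.
\]
Recall that $U(a,z)$ is the solution of $y''=(\frac14z^{2}+a)y$ for which \cite[Eq. 12.9.1]{DLMF}
\begin{equation} \label{Uasym}
U(a,z)\sim z^{-a-\frac12}e^{-z^{2}/4}
\end{equation}
as $z\to\infty$ in closed subsectors of $|\arg(z)|<\frac34\pi$. The functions $W_{0}(z)=U(ia,ze^{-\pi i/4})$ and $W_{3}(z)=U(-ia,ze^{\pi i/4})$ satisfy (\ref{weber}). By (\ref{Uasym}) and its differentiated form, they and their derivatives decay exponentially inside the first and fourth quadrants, respectively, and
\begin{equation} \label{wron}
W_{0}W_{3}'-W_{0}'W_{3}=-ie^{-\pi a/2}.
\end{equation}
In \cite{D} the transforms are expressed through the entire functions
\begin{equation} \label{WR}
W_{R}^{(0,3)}(a,z)=ie^{\pi a/2}\left[W_{3}(z)\int_{e^{\pi i/4}\infty}^{z}t^{R}W_{0}(t)\,dt
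-W_{0}(z)\int_{e^{-\pi i/4}\infty}^{z}t^{R}W_{3}(t)\,dt\right].
\end{equation}
The method of Lemma \ref{lem1} leads instead to the elementary integrals
\begin{equation} \label{P}
P_{R}(z)=\int_{0}^{\pi/2}(z\sec\theta)^{R}\exp\left(a\theta-\tfrac14z^{2}\tan\theta\right)
\frac{d\theta}{\sqrt{\cos\theta}}
\qquad\left(|\arg(z)|<\tfrac14\pi\right).
\end{equation}

\begin{theorem} \label{thmW}
For $\lambda>0$
\begin{equation} \label{LW}
L_{W}^{\pm}(a,\lambda)=\pm W'(a,0)P_{0}(2\lambda)+\tfrac12W(a,0)P_{1}(2\lambda).
\end{equation}
Moreover $P_{R}(z)=W_{R}^{(0,3)}(a,z)$ for $R=0,1$. Hence $L_{W}^{\pm}$ extend to entire functions of $\lambda$, given by (\ref{LW}) with $W_{R}^{(0,3)}$ in place of $P_{R}$.
\end{theorem}

\begin{proof}
Let
\[
M(t,z,\theta)=(\cos\theta)^{-1/2}\exp\left\{a\theta-\tfrac14(t^{2}+z^{2})\tan\theta-\tfrac12tz\sec\theta\right\}.
\]
Differentiation, and the symmetry in $t$ and $z$, show that
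\begin{equation} \label{heat}
M_{tt}+q(t)M=-M_{\theta}=M_{zz}+q(z)M.
\end{equation}
Take $z=2\lambda>0$ and $w(t)=W(a,\pm t)$. Two integrations by parts give, in place of (\ref{first}),
\[
\frac{d}{d\theta}\int_{0}^{\infty}M(t,z,\theta)w(t)\,dt
=-\left\{w'(0)+\tfrac12z\sec\theta\,w(0)\right\}M(0,z,\theta).
\]
The integral on the left equals $L_{W}^{\pm}(a,\lambda)$ at $\theta=0$ and tends to zero as $\theta\to\frac12\pi$. This proves (\ref{LW}).

The integrands of $P_{0}$ and $P_{1}$ are the values of $M$ and $-2M_{t}$ at $t=0$. The second equation in (\ref{heat}) therefore gives $P_{R}''+qP_{R}=z^{R}$, and so for any solution $w$ of (\ref{weber})
\begin{equation} \label{exact}
(wP_{R}'-w'P_{R})'=z^{R}w.
\end{equation}
Turn the paths in (\ref{WR}) to the directions $\arg(t)=\pm\frac18\pi$, along which $P_{R}$ and $P_{R}'$ grow at most polynomially. By (\ref{exact}) the two integrals equal $W_{j}P_{R}'-W_{j}'P_{R}$ ($j=0,3$), and then (\ref{wron}) reduces (\ref{WR}) to $P_{R}(z)$.
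\end{proof}

\begin{remark}
The substitution $p=\tan\theta$ shows that $P_{0}(x)=\mathcal{O}(x^{-2})$ and $P_{0}'(x)=\mathcal{O}(x^{-3})$ as $x\to+\infty$. Thus (\ref{exact}) also evaluates the integrals in (\ref{Nhat}), and we find
\[
\hat{N}_{W}(a,x)=P_{0}(x)=\int_{0}^{\infty}\frac{\exp\left(a\arctan p-\frac14px^{2}\right)}{(1+p^{2})^{3/4}}\,dp
\qquad(x>0).
\]
In particular $\hat{N}_{W}(a,x)$ is positive and decreasing on the whole positive axis.
\end{remark}

\section{Laplace transform of $U(a,t)$}
\label{sec4}

By (\ref{Uasym}) the transform $L_{U}(a,\lambda)=\int_{0}^{\infty}e^{-\lambda t}U(a,t)\,dt$ is entire in $\lambda$. For $u\ge1$ put
\[
v(s)=\frac{U(\frac12u,\sqrt{2u}\,s)}{U(\frac12u,0)},
\qquad f(z)=u\int_{0}^{\infty}e^{-uzs}v(s)\,ds,
\]
so that
\begin{equation} \label{LUf}
L_{U}\left(\tfrac12u,\sqrt{\tfrac12u}\,z\right)=\sqrt{2/u}\;U\left(\tfrac12u,0\right)f(z).
\end{equation}
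The function $v$ is positive \cite[Eq. 12.5.1]{DLMF} and satisfies $v''=u^{2}(1+s^{2})v$. Integrating by parts twice we obtain
\begin{equation} \label{fode}
(z^{2}-1)f(z)=z-\kappa+u^{-2}f''(z),
\qquad \kappa=-v'(0)/u=1+u^{-2}f''(1),
\end{equation}
where the second expression for $\kappa$ comes from setting $z=1$.

We next describe the domain. The Schwarz-Christoffel integral
\[
\chi(z)=\int_{0}^{z}(1-t^{2})^{1/2}\,dt
\]
maps $\Im(z)>0$ conformally onto the complement of the half-strip $|\Re(\chi)|\le\frac14\pi$, $\Im(\chi)\le0$, and it maps the positive imaginary axis onto itself. Let $Z_{2}$ consist of the closure of the preimage of the quadrant $\Re(\chi)<-\frac14\pi$, $\Im(\chi)<0$, together with its reflection in the real axis. This set lies in the left half-plane and contains $(-\infty,-1]$. Its complement $\Omega$ is the domain called the interior of $Z_{0}\cup Z_{1}\cup Z_{3}$ in \cite{D}. A point of the open second quadrant belongs to $\Omega$ exactly when $\Im(\chi)>0$.

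For $0<\delta\le\frac12$ let $\Omega_{\delta}$ be the set of points at distance at least $\delta$ from $Z_{2}$. The constants $C$ and the implied constants below are independent of $u$ and $z$. A crude bound is all that we shall need.

\begin{lemma} \label{crude}
For $z\in\Omega_{\delta}$ and $u\ge1$ we have $f(z)=\mathcal{O}\{u(1+|z|)^{2}\}$.
\end{lemma}

\begin{proof}
The difference $d=v-e^{-us}$ vanishes at $0$ and $\infty$ and satisfies $d''\ge u^{2}d$, so it has no positive maximum. Hence $0<v\le e^{-us}$, and
\begin{equation} \label{easy}
|f^{(k)}(z)|\le k!\,\{1+\Re(z)\}^{-k-1}\qquad(\Re(z)>-1).
\end{equation}
This proves the lemma for $\Re(z)\ge-1+\frac12\delta$, and shows that $\kappa$ is bounded.

For the remaining points we may suppose by conjugation that $\Im(z)>0$. The disk of radius $\frac12\delta$ about such a point lies in $\Omega$ and in the second quadrant, so $\Im(\chi)$ is a positive harmonic function there. Harnack's gradient inequality gives
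\[
\Im\chi(z)\ge\tfrac14\delta\,|\chi'(z)|\ge\tfrac14\delta^{3/2}=:c.
\]
In the half-plane $\Im(\chi)\ge c$ the points $z=\pm1$ are avoided, and $|\chi|\sim\frac12|z|^{2}$ at infinity. Thus $|\chi|$, $|1-z^{2}|$ and $(1+|z|)^{2}$ are comparable there. The Liouville transformation $\Phi=(1-z^{2})^{1/4}f$ takes (\ref{fode}) to
\begin{equation} \label{liou}
\frac{d^{2}\Phi}{d\chi^{2}}+u^{2}\Phi
=\frac{u^{2}(\kappa-z)}{(1-z^{2})^{3/4}}-\frac{2+3z^{2}}{4(1-z^{2})^{3}}\,\Phi
=\mathcal{O}(u^{2})+\mathcal{O}(|\chi|^{-2})\,\Phi.
\end{equation}
Consider this on a ray $\chi=i\eta-\sigma$, with $\eta\ge c$ fixed and $\sigma\ge0$. At $\sigma=0$ the point $z$ is imaginary, so $\Phi$ and $d\Phi/d\chi$ are $\mathcal{O}(\eta)$ by (\ref{easy}). Variation of parameters, with $\cos(u\sigma)$ and $\sin(u\sigma)$, then yields
\[
|\Phi(i\eta-\sigma)|\le Cu(\eta+\sigma)+C\int_{0}^{\sigma}\frac{|\Phi(i\eta-\tau)|}{c^{2}+\tau^{2}}\,d\tau.
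\]
By Gronwall's inequality $\Phi=\mathcal{O}(u|\chi|)$, and the bound for $f$ follows.
\end{proof}

For $h$ analytic in $\Omega$, the function
\[
(Th)(z)=\frac{h''(z)-h''(1)}{z^{2}-1}
\]
is again analytic in $\Omega$. Let $g_{0}(z)=1/(1+z)$ and $g_{s+1}=Tg_{s}$. By induction each $g_{s}$ is rational, with no pole other than $z=-1$. For example, $g_{1}(z)=-\frac14(z^{2}+4z+7)(1+z)^{-4}$.

\begin{theorem} \label{thmU}
For each $n\ge1$, uniformly for $z\in\Omega_{\delta}$ and $u\ge1$,
\begin{equation} \label{LU}
L_{U}\left(\tfrac12u,\sqrt{\tfrac12u}\,z\right)
=\sqrt{\frac2u}\,U\left(\tfrac12u,0\right)
\left\{\sum_{s=0}^{n-1}\frac{g_{s}(z)}{u^{2s}}+\mathcal{O}\left(\frac{1}{u^{2n}(1+|z|)^{2}}\right)\right\}.
\end{equation}
\end{theorem}

\begin{proof}
Equation (\ref{fode}) says that $f=g_{0}+u^{-2}Tf$. By iteration
\begin{equation} \label{iter}
f=\sum_{s=0}^{n}u^{-2s}g_{s}+u^{-2n-2}\,T^{n+1}f.
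\end{equation}
Suppose that $|h(z)|\le A(1+|z|)^{k}$ on $\Omega_{\delta/2}$, with $k\ge0$. Cauchy's estimate for $h''$ gives $|Th(z)|\le CA(1+|z|)^{k-2}$ at the points of $\Omega_{\delta}$ with $|z-1|\ge\frac12$, and the maximum principle extends this to the omitted disk. Apply this repeatedly, starting from $g_{0}$ and from Lemma \ref{crude} on $\Omega_{\delta/2^{n+1}}$. For $n\ge1$ we find that $g_{n}$ and $u^{-1}T^{n+1}f$ are both $\mathcal{O}\{(1+|z|)^{-2}\}$ on $\Omega_{\delta}$. The result now follows from (\ref{LUf}) and (\ref{iter}).
\end{proof}

\begin{remark}
To pass to the form in \cite[Thm. 5.3]{D}, apply Stirling's series to the value $U(\frac12u,0)=\sqrt{\pi}\,2^{-(u+1)/4}/\Gamma(\frac14u+\frac34)$ \cite[Eq. 12.2.6]{DLMF}. Then (\ref{LU}) becomes
\begin{equation} \label{Ghat}
L_{U}\left(\tfrac12u,\sqrt{\tfrac12u}\,z\right)\sim
\frac{2^{1/4}}{u^{3/4}}\left(\frac{2e}{u}\right)^{u/4}\sum_{s=0}^{\infty}\frac{\hat{G}_{s}(z)}{u^{s}},
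\end{equation}
uniformly in $\Omega_{\delta}$. Each $\hat{G}_{s}$ is a finite linear combination of the $g_{j}$, and so is rational with its only pole at $z=-1$. In \cite{D} the coefficients are defined by solving (\ref{fode}) formally by iteration from $(z-\kappa)/(z^{2}-1)$. The definitions agree, since (\ref{fode}), with $\kappa$ replaced by its asymptotic series, has only one formal solution in powers of $1/u$. In particular
\[
\hat{G}_{0}=g_{0},\qquad \hat{G}_{1}=\tfrac{1}{24}g_{0},\qquad \hat{G}_{2}=g_{1}-\tfrac{143}{1152}g_{0}
\]
are the three coefficients listed there. The arXiv version of \cite{D} prints $u^{2s}$ for the denominators in (\ref{Ghat}), but its listed coefficients belong to $u^{s}$.
\end{remark}

\end{document}
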